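\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\lucas}{\mbox{\L}}
\newcommand{\struc}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\Inf}{(\mathrm{Inf})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Finitary completeness of \L ukasiewicz modal logics]{A dichotomy for the finitary completeness of \L ukasiewicz modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The completeness theorem of \textsc{Hansoul} and \textsc{Teheux} for $[0,1]$-valued modal logic uses an infinitary rule, and they asked for which extensions this rule can be dropped. We answer this question, for deductions from finitely many premises, for every class of frames that is closed under subframes and for every class of frames with converse relations. The rule can be dropped exactly when the frames do not contain arbitrarily long paths of a certain kind, which we call tracks. In that case every deduction problem reduces to a finitely-valued one, and the consequence relation is exactly as hard as the Boolean logic of the class. Otherwise it has no recursive axiomatization, and it is $\Pi^0_2$-complete if the class is defined by a first-order sentence.
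\end{abstract}
\maketitle

\section{Introduction}

Modal logic owes much of its usefulness to the fact that its relational semantics is captured by simple deduction systems. The same holds for \textsc{\L ukasiewicz} logic and the real unit interval, as long as there are finitely many premises. One may hope that this survives when the two are combined, that is, when formulas take values in $[0,1]$ at the worlds of a \textsc{Kripke} frame and $\square$ is read as an infimum.

\textsc{Hansoul} and \textsc{Teheux} built a canonical model for this semantics (see \cite{HT06} and \cite{HT13}). It yields a finitary completeness theorem for the finitely-valued logics, but in the $[0,1]$-valued case it requires the rule
\[
\Inf\qquad \mbox{from } \phi\oplus\phi^m \mbox{ for every } m\geq 1, \mbox{ infer } \phi .
\]
The first problem in the conclusion of \cite{HT06} is to determine the minimal extensions of the basic logic whose completeness does not need this rule.

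Both behaviours have since been observed for particular classes of frames. On the one hand, the \textsc{\L ukasiewicz} version of $\mathbf{S5}$ has a finite calculus that is complete for finite sets of premises (see \cite{CDS} and its references). On the other hand, although the tautologies of the class of all frames are decidable (see \cite{Hajek} and \cite{Vidal21}), \textsc{Vidal} proved in \cite{Vidal22} that the global consequence relation of this class is not recursively enumerable. She deduced that it is not obtained from the local one by adding the necessitation rule, which answered a question of \cite{BEGR}. She also proved in \cite{Vidal21} that local consequence over transitive frames is undecidable. To our knowledge, no criterion was available to separate the two behaviours.

In this paper we give such a criterion. A \emph{$k$-track} is a path whose steps can be ordered and painted with $k$ colours so that each step leads to the first accessible world of its own colour. Consider a class of frames that is closed under subframes, or in which the converse of each relation is again one of the relations. The first assumption covers all subframe logics. The second covers the frames of any tense logic and any class of symmetric frames. Our main result, Theorem \ref{thm:main}, states that exactly one of the following holds.
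\begin{itemize}
\item For every $k$, the $k$-tracks have bounded length. Then every consequence of a finite set of premises can be derived from the tautologies of the class by \emph{modus ponens} and necessitation, and the consequence relation is \textsc{Turing} equivalent to the Boolean logic of the class.
\item For some $k$ there are arbitrarily long $k$-tracks. Then these two rules do not suffice, and neither does any recursive system of finitary rules. If the class is pretransitive, even its tautologies are not recursively enumerable.
\end{itemize}
In particular, the consequence relation of a class defined by a universal sentence is either decidable or $\Pi^0_2$-complete, which is the complexity of the whole first-order \textsc{\L ukasiewicz} logic (see \cite{Ragaz}). We also show that the minimal extensions asked for in \cite{HT06} do not exist among logics of frames.

The next section sets up the semantics, and the third introduces tracks. The fourth section contains the main construction. We regard a countermodel as a solution of a linear program, move it to a vertex, and show that a vertex can have large denominators only if the frame contains a long track. In the fifth section we show that long tracks can carry arbitrary computations, whatever the rest of the frame looks like.

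The dichotomy and its applications are collected in section \ref{sect:compl}. There we also mark its limits. The positive half fails for some classes that satisfy neither of our two assumptions, and an argument based on the \textsc{Borsuk--Ulam} theorem shows that finite axiomatizability does not transfer from the Boolean logic. The last section lists the questions that we leave open.

\section{A relational semantics and two consequence relations}

We fix a finite non empty set $I$. Formulas are built from an infinite set of variables with $\neg$, $\oplus$ and the modalities $\square_i$ for $i\in I$. The symbols $0$, $1$, $\odot$, $\to$, $\leftrightarrow$, $\wedge$, $\vee$ and $\lozenge_i$ are the usual abbreviations, $\phi\ominus\psi$ stands for $\phi\odot\neg\psi$, and $n\cdot\phi$ and $\phi^n$ are the $n$-fold sum and product. We also put
\[
\square\phi=\bigwedge_{i\in I}\square_i\phi,\qquad
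\square^{\leq m}\phi=\phi\wedge\square\phi\wedge\dots\wedge\square^m\phi,\qquad
\lozenge^{\leq m}\phi=\neg\square^{\leq m}\neg\phi .
\]
We write $\lucas_n=\{0,\frac1n,\dots,1\}$. We refer to \cite{CDM} for \textsc{\L ukasiewicz} logic and to \cite{BRV} for modal logic.

\begin{defn}
A \emph{frame} $\struc{W,(R_i)_{i\in I}}$ is a non empty set with a family of binary relations. The words \emph{successor} and \emph{reachable} refer to $R=\bigcup_i R_i$. A \emph{subframe} is the restriction of a frame to a non empty subset.

A \emph{model} on a frame gives every variable $p$ a value $p(w)\in[0,1]$ at every world $w$. Values of formulas are defined by
\begin{gather*}
(\neg\phi)(w)=1-\phi(w),\qquad (\phi\oplus\psi)(w)=\min(1,\phi(w)+\psi(w)),\\
(\square_i\phi)(w)=\inf\{\phi(v)\mid (w,v)\in R_i\},
\end{gather*}
with $\inf\emptyset=1$. The model is \emph{$n+1$-valued} if its values lie in $\lucas_n$, and \emph{finitely-valued} if this holds for some $n$. The \emph{error} of $\phi$ in a model is $\err(\phi)=\sup_w(1-\phi(w))$. The model is a \emph{model of $\Gamma$} if every member of $\Gamma$ has error $0$.
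\end{defn}

As usual, values are preserved by generated submodels and by $p$-morphisms. \emph{All our classes of frames are assumed to be closed under generated subframes.} Closing a class in this way does not change its tautologies.

Two more facts are used freely. First, if the values of the variables are changed by at most $\eta$, then those of $\phi$ change by at most $\eta$ times the number of occurrences of variables in $\phi$. So every model can be approximated by finitely-valued models on the same frame. Second, let $t$ be an expression built from formulas and integers with $+$, $-$, $\max$ and $\min$. Then one can compute a formula whose value is always $\max(0,\min(1,t))$ (see \cite[Section 3.1]{CDM}). We call it the \emph{truncation} of $t$.

\begin{defn}
Let $\K$ be a class of frames. We write $\Gamma\models_\K\phi$ if every model of $\Gamma$ on a frame of $\K$ is a model of $\phi$. The set of \emph{tautologies} of $\K$ is $\Log(\K)=\{\phi\mid\emptyset\models_\K\phi\}$. The \emph{Boolean logic} $\Log_1(\K)$ is defined in the same way with $2$-valued models.

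We write $\Gamma\vdash_\K\phi$ if $\phi$ has a finite derivation from $\Gamma\cup\Log(\K)$ by \emph{modus ponens} and the necessitation rules (from $\psi$ infer $\square_i\psi$). The class $\K$ is \emph{finitarily complete} if $\Gamma\models_\K\phi$ implies $\Gamma\vdash_\K\phi$ for every finite set $\Gamma$.
\end{defn}

Thus $\K$ is finitarily complete when some choice of sound axioms makes $\Inf$ unnecessary. The restriction to finite sets cannot be avoided. Indeed, the formulas $p\oplus p^m$ together entail $p$, whereas the first $n$ of them are true when $p$ has the constant value $\frac{n}{n+1}$. From now on, sets of premises are finite.

\begin{lem}\label{lem:err}
If $\gamma\vdash_\K\phi$, there is an integer $n\geq1$ such that $\err(\phi)\leq n\,\err(\gamma)$ in every model on a frame of $\K$.
\end{lem}
\begin{proof}
Use induction on the derivation, with $\err(\psi)\leq\err(\chi)+\err(\chi\to\psi)$ and $\err(\square_i\chi)\leq\err(\chi)$.
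\end{proof}

The following reduction of finitely-valued models to Boolean ones is well known (see \cite{BCN} for example).

\begin{lem}\label{lem:threshold}
Let $n\geq1$, and attach to each variable $p$ new variables $p_{(1)},\dots,p_{(n)}$. Associate with a $2$-valued model the $n+1$-valued model on the same frame given by $p=(p_{(1)}+\dots+p_{(n)})/n$. Every $n+1$-valued model arises in this way. From $\phi$ and $1\leq j\leq n$, one can compute a formula $\phi^{[j]}$ that is true at a world of the first model if and only if $\phi\geq j/n$ at this world in the second.
\end{lem}
\begin{proof}
Use truth tables for the variables, for $\neg$ and for $\oplus$, and put $(\square_i\phi)^{[j]}=\square_i\phi^{[j]}$.
\end{proof}

\section{Tracks in frames}

\begin{defn}
Let $w_0,w_1,\dots$ be a finite or infinite sequence of distinct worlds of a frame. Its \emph{steps} are its indices $j\geq1$, and its \emph{length} is the number of steps. The sequence is a \emph{$k$-track} if there are a linear order $\prec$ on the steps, a colouring $c$ of the steps by $\{1,\dots,k\}$ and a map $\iota:\{1,\dots,k\}\to I$ such that, for all steps $j$ and $l$,
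\begin{itemize}
\item[(T1)] $(w_{j-1},w_j)\in R_{\iota(c(j))}$;
\item[(T2)] $(w_{j-1},w_l)\notin R_{\iota(c(j))}$ if $l\prec j$ and $c(l)=c(j)$.
\end{itemize}
A class $\K$ has \emph{long tracks} if, for some $k$, its frames contain $k$-tracks of every finite length. Otherwise it has \emph{short tracks}.
\end{defn}

It is enough to order each colour separately, and an initial segment of a $k$-track is a $k$-track. In the language of graph theory, the steps of one colour form a uniquely restricted matching (see \cite{GHL}) in the bipartite graph of the corresponding relation.

\begin{defn}
A class $\K$ \emph{has converses} if, in each of its frames, the converse of every $R_i$ is one of the relations of the frame. It is \emph{$m$-pretransitive} if, in each of its frames, any world reachable from a world $w$ is reachable from $w$ in at most $m$ steps. It is \emph{pretransitive} if this holds for some $m$.
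\end{defn}

\begin{lem}\label{lem:basic}
Let $w_0,\dots,w_n$ be distinct worlds with $(w_{j-1},w_j)\in R$ for every step $j$.
\begin{enumerate}
\item If $(w_{j-1},w_l)\notin R$ whenever $l>j$, the sequence is an $|I|$-track.
\item If $(w_j,w_l)\notin R$ whenever $l<j$, the sequence is a $2|I|$-track.
\end{enumerate}
In particular, a class whose $|I|$-tracks have length at most $m$ is $m$-pretransitive.
\end{lem}
\begin{proof}
For (1), colour each step by a relation that it uses and order the steps decreasingly. For (2), colour each step by such a relation and by its parity, and order the steps increasingly. The last assertion follows by applying (1) to a shortest path.
\end{proof}

\begin{lem}\label{lem:nu}
From $k$ and $n$ one can compute a formula that belongs to $\Log_1(\K)$ if and only if no frame of $\K$ contains a $k$-track of length $n$.
\end{lem}
\begin{proof}
There are finitely many choices of $\prec$, $c$ and $\iota$. For each of them, let $\chi$ be the conjunction of the formulas $\neg(p_j\wedge p_l)$ for $0\leq j<l\leq n$, the formulas $p_{j-1}\to\lozenge_{\iota(c(j))}p_j$, and the formulas $p_{j-1}\to\neg\lozenge_{\iota(c(j))}p_l$ for $l\prec j$ and $c(l)=c(j)$.

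If $p_0\wedge\square^{\leq n}\chi$ is true at a world of a $2$-valued model, we get a track by following the diamonds. Conversely, on a track with these data, we satisfy this formula by making $p_j$ true at $w_j$ only. So the conjunction of the negations of these formulas is as required.
\end{proof}

\section{Construction of finitely-valued countermodels}\label{sect:finite}

In propositional \textsc{\L ukasiewicz} logic, a formula takes its least value at a vertex of a polyhedron, and this bounds the number of truth values needed to refute it (see \cite{AC}). In the modal case the dimension of the polyhedron grows with the frame, and we need a bound that does not depend on the dimension.

Throughout this section, $\Sigma$ is a finite set of formulas that is closed under subformulas. We call \emph{boxes} its members of the form $\square_i\alpha$ and assume that there are $s\geq1$ of them.

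Consider a finitely-valued model and fix a well-order of its worlds. For a box $\beta=\square_i\alpha$, order the worlds by the value of $\alpha$ and break ties with the well-order. If $u$ has an $R_i$-successor, let $f_\beta(u)$ be the first one in this order. Then $\beta(u)=\alpha(f_\beta(u))$. Our first lemma is a selective filtration in the style of \cite{Fine} and \cite{Hajek}.

\begin{lem}\label{lem:select}
Let $w$ be a world of a finitely-valued model whose $s$-tracks have length at most $\ell$. There is a subframe that contains $w$, has at most $(s+1)^\ell$ worlds, and on which the restricted model gives the formulas of $\Sigma$ their original values.
\end{lem}
\begin{proof}
Let $U$ be the closure of $\{w\}$ under the maps $f_\beta$. An induction on formulas shows that restriction to $U$ preserves the values of $\Sigma$.

Let $w=w_0,\dots,w_n$ be a shortest sequence leading to a given world of $U$ with $w_j=f_{\beta_j}(w_{j-1})$ for every step $j$. Give the step $j$ the colour $\beta_j$, and order the steps $j$ of colour $\beta$ as the worlds $w_j$ are ordered in the definition of $f_\beta$. This is an $s$-track, so $n\leq\ell$. Hence $|U|\leq 1+s+\dots+s^\ell\leq(s+1)^\ell$.
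\end{proof}

The next lemma is a qualitative form of a theorem of \textsc{Brand}, \textsc{Kouteck\'y} and \textsc{Ordyniak} \cite{BKO} on linear programs of small tree-depth. We include a direct proof.

\begin{lem}\label{lem:denominators}
For every $h$ one can compute an integer $N(h)\geq1$ with the following property. Consider a finite system of linear equations with coefficients and right-hand sides in $\{-2,\dots,2\}$. Suppose that its unknowns are the nodes of a rooted forest with at most $h$ nodes on each branch, and that the unknowns of each equation lie on a common branch. If the system has a unique real solution, then this solution has its coordinates in $\frac{1}{N(h)}\Z$.
\end{lem}
\begin{proof}
Define families $\mathcal A_j$ of subsets of $\R^j$ for $j=h,\dots,1$. The family $\mathcal A_j$ is the closure under intersections of the following sets: $\R^j$, the solution sets of single equations of the allowed form in $j$ unknowns, and, if $j<h$, the projections of the members of $\mathcal A_{j+1}$ on the first $j$ coordinates. These families are finite, and their non empty members are rational affine subspaces.

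Let $t$ be the $j$-th node of a branch, and let $T$ consist of $t$ and its descendants. Let $A_t\subseteq\R^j$ be the set of assignments to the branch ending at $t$ that extend to $T$ so as to satisfy all equations involving an unknown of $T$. No equation involves the subtrees of two different children of $t$. So $A_t$ is the intersection of the projections of the sets $A_{t'}$, for the children $t'$ of $t$, with the solution sets of the equations whose deepest unknown is $t$. By induction from the leaves, $A_t\in\mathcal A_j$.

Let $(a_1,\dots,a_j)$ be the restriction of the solution to the branch ending at $t$. If $(a_1,\dots,a_{j-1},a)\in A_t$, we can modify the solution on $T$ to get a solution with value $a$ at $t$. Hence $a=a_j$. So $a_j$ is the only point of the fibre over $(a_1,\dots,a_{j-1})$ of some member of $\mathcal A_j$. By induction on $j$, the tuple $(a_1,\dots,a_j)$ belongs to a finite set of rational tuples that can be computed from $h$. Let $N(h)$ be a common denominator of their coordinates.
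\end{proof}

Here is the key result of the paper.

\begin{prop}\label{prop:vertex}
Let $\K$ be closed under subframes or have converses, and assume that its $6s$-tracks have length at most $\ell$. Put
\[
L=(4s+1)^\ell\qquad\mbox{and}\qquad N=N\bigl(|\Sigma|(2L+1)\bigr).
\]
Let $g$ be a real linear combination of formulas of $\Sigma$, and let $w$ be a world of a finitely-valued model on a frame of $\K$. Then there is a world $w'$ of an $N+1$-valued model on a frame of $\K$ such that $g(w')\leq g(w)$.
\end{prop}
\begin{proof}
If $\K$ is closed under subframes, Lemma \ref{lem:select} allows us to assume that the model has at most $L$ worlds. In both cases, we now keep the frame and change the valuation.

\smallskip
\emph{The linear program.} Take an unknown $X(u,\alpha)$ for every world $u$ and every $\alpha\in\Sigma$. Impose the following constraints, for all worlds and all formulas of $\Sigma$ of the indicated forms.
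\begin{itemize}
\item[(S1)] $0\leq X(u,\alpha)\leq1$ and $X(u,\neg\alpha)=1-X(u,\alpha)$.
\item[(S2)] If $\alpha(u)+\alpha'(u)\leq1$ in the given model, then $X(u,\alpha\oplus\alpha')=X(u,\alpha)+X(u,\alpha')$. Otherwise, $X(u,\alpha\oplus\alpha')=1$ and $X(u,\alpha)+X(u,\alpha')\geq1$.
\item[(S3)] $X(u,\square_i\alpha)=1$ if $u$ has no $R_i$-successor.
\item[(S4)] $X(u,\square_i\alpha)\leq X(v,\alpha)$ if $(u,v)\in R_i$, with equality if $v=f_{\square_i\alpha}(u)$.
\end{itemize}
The given model provides a solution. Conversely, every solution lists the values of $\Sigma$ in the model defined by $p(u)=X(u,p)$. So we need a solution in $\lucas_N$ whose value of $g$ at $w$ is at most the original one.

As $\lucas_N$ is finite, it suffices by compactness to find such a solution for the constraints that involve only the worlds of a given finite set $U\ni w$. These constraints define a non empty polytope, on which the value of $g$ at $w$ is least at some vertex $X$. We prove that $X$ takes its values in $\lucas_N$.

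\smallskip
\emph{Bundles.} For a box $\beta=\square_i\alpha$, let $G_\beta$ be the bipartite graph on $U\times\{0,1\}$ in which $(u,0)$ is adjacent to $(v,1)$ when
\[
(u,v)\in R_i\quad\mbox{and}\quad X(u,\beta)=X(v,\alpha).
\]
We regard the graphs $G_\beta$ as disjoint, so that each world of $U$ has $2s$ \emph{copies}. We call their connected components \emph{bundles}. A bundle of $G_\beta$ has a \emph{value}, which is the common value of the $X(u,\beta)$ for its vertices $(u,0)$ and of the $X(v,\alpha)$ for its vertices $(v,1)$.

Let $H$ be the bipartite graph whose vertices are the worlds of $U$ and the bundles, a world being adjacent to the bundles that contain one of its copies. We claim that
\begin{equation}\label{eq:claim}
\mbox{a path of $H$ contains at most $L$ worlds.}
\end{equation}
This is clear if $\K$ is closed under subframes. So assume that $\K$ has converses and that $u_0,b_1,u_1,\dots,b_t,u_t$ is a path of $H$ with $t+1>L$.

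In each bundle $b_q$, choose a shortest path $Z_q$ from a copy of $u_{q-1}$ to a copy of $u_q$. Let $Z$ be the graph on the worlds that have a copy on some $Z_q$, two distinct worlds being adjacent when an edge of some $Z_q$ joins copies of them. This graph is connected and has more than $L$ vertices. Since the bundles $b_q$ are distinct, a copy of a world lies on at most one $Z_q$, where it has at most two neighbours. So the degrees of $Z$ are at most $4s$, and a ball of radius $\ell$ in $Z$ has at most $L$ vertices. Therefore $Z$ contains a path $w_0,\dots,w_{\ell+1}$. We show that it is a $6s$-track, which is a contradiction.

For each step $j$, choose an edge $e_j$ of some $Z_q$ that joins a copy of $w_{j-1}$ to a copy of $w_j$. These edges are distinct. The colour of $j$ records three data:
\begin{itemize}
\item the box $\beta=\square_i\alpha$ such that $e_j$ is an edge of $G_\beta$;
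\item whether $e_j$ is \emph{forward}, that is, joins $(w_{j-1},0)$ to $(w_j,1)$, or \emph{backward}, that is, joins $(w_{j-1},1)$ to $(w_j,0)$;
\item the position of $e_j$ along its path $Z_q$, modulo $3$.
\end{itemize}
To a forward colour we attach $R_i$, and to a backward colour the converse of $R_i$. Then (T1) holds. Let $a_j$ be the value of the bundle that contains $e_j$. Order the steps of a forward colour by increasing $a_j$ and those of a backward colour by decreasing $a_j$, breaking ties arbitrarily.

Suppose that (T2) fails for two steps $l\prec j$ of the same colour. If this colour is forward, then $(w_{j-1},w_l)\in R_i$, and (S4) gives
\[
a_j=X(w_{j-1},\beta)\leq X(w_l,\alpha)=a_l\leq a_j .
\]
If it is backward, then $(w_l,w_{j-1})\in R_i$, and (S4) gives
\[
a_l=X(w_l,\beta)\leq X(w_{j-1},\alpha)=a_j\leq a_l .
\]
In both cases equality holds throughout, so an end of $e_j$ is adjacent in $G_\beta$ to an end of $e_l$. Then $e_j$ and $e_l$ belong to the same bundle, hence to the same path $Z_q$. Their positions on it differ by at least $3$, so this adjacency is a shortcut. This contradicts the choice of $Z_q$ and proves \eqref{eq:claim}.

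\smallskip
\emph{The denominators.} Since $X$ is a vertex, it is the only solution of the equations given by the constraints that are tight at $X$. The tight constraints (S4) are exactly the edges of the graphs $G_\beta$. We replace them as follows. For each bundle $b$ of $G_{\square_i\alpha}$, we introduce an unknown $Y_b$, with the equations $X(u,\square_i\alpha)=Y_b$ for $(u,0)\in b$ and $X(v,\alpha)=Y_b$ for $(v,1)\in b$. The new system still has a unique solution, and its coefficients and right-hand sides lie in $\{-2,\dots,2\}$. Each of its equations involves one world only, or one world and one bundle that are adjacent in $H$.

Take a depth-first search forest of $H$. Every edge of $H$ joins a node to one of its ancestors, and by \eqref{eq:claim} a branch has at most $2L+1$ nodes. Replace each world by a chain formed of its $|\Sigma|$ unknowns, and each bundle $b$ by $Y_b$. Lemma \ref{lem:denominators} applies to the resulting forest and shows that $X$ takes its values in $\lucas_N$.
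\end{proof}

\section{Computations along tracks}\label{sect:comput}

The undecidability proofs of \cite{BDP}, \cite{Vidal21} and \cite{Vidal22} store data in truth values and pass them from a world to its successors. We use the same idea. The new difficulty is that we cannot choose the frame, so a world of a track may have many unwanted successors. We single out the right one as the place where a rank is least, and we read the data as a small perturbation of this rank.

Fix $k$ and $d$, and take variables $x=(x_0,\dots,x_d)$, $y=(y_0,\dots,y_d)$ and $r_1,\dots,r_k$. Think of $x$ as the present data and of $y$ as the next data. We denote by $\norm{\cdot}$ the maximum norm. For $1\leq\kappa\leq k$ and $i\in I$, put $\rho_\kappa=r_\kappa\vee x_0\vee\dots\vee x_d$ and
\[
\delta_{\kappa,i}=\max_{0\leq t\leq d}\ \max\bigl\{\square_i\rho_\kappa+y_t-\square_i(\rho_\kappa\oplus x_t),\ \ \square_i\rho_\kappa-y_t-\square_i(\rho_\kappa\ominus x_t)\bigr\}.
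\]
Let $\delta$ be the truncation of the minimum of $\norm{y}$ and of all the $\delta_{\kappa,i}$.

\begin{lem}\label{lem:transport}
\begin{enumerate}
\item In any model, if $\delta(w)<\eta\leq\norm{y(w)}$, then $w$ has a successor $v$ with $\norm{x(v)-y(w)}<\eta$. In particular, if $\delta$ vanishes everywhere, then every $y(w)$ lies in the closure $V$ of $\{0\}\cup\{x(v)\mid v\in W\}$.
\item Let $w_0,w_1,\dots$ be a $k$-track, and let $\sigma_0,\sigma_1,\dots$ be as many vectors of $[0,1]^{d+1}$, with $\sum_j\norm{\sigma_j}\leq\frac14$. Put $\sigma_{n+1}=0$ if the track has finite length $n$. There is a model on the same frame in which $\delta$ vanishes everywhere, $x(w_j)=\sigma_j$ and $y(w_j)=\sigma_{j+1}$ for every $j$, and $x=y=0$ outside the track.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\delta_{\kappa,i}(w)<\eta$ for some $\kappa$ and $i$. The world $w$ has an $R_i$-successor, since otherwise $\delta_{\kappa,i}(w)=\norm{y(w)}$. Choose an $R_i$-successor $v$ with
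\[
\rho_\kappa(v)-(\square_i\rho_\kappa)(w)<\eta-\delta_{\kappa,i}(w).
\]
Since $x_t\leq\rho_\kappa$, we have $\rho_\kappa\ominus x_t=\rho_\kappa-x_t$. Moreover $\rho_\kappa\oplus x_t\leq\rho_\kappa+x_t$. So, for both signs,
\[
\rho_\kappa(v)\pm x_t(v)\geq(\square_i\rho_\kappa)(w)\pm y_t(w)-\delta_{\kappa,i}(w).
\]
It follows that $|x_t(v)-y_t(w)|<\eta$ for every $t$.

(2) Let $A=\sum_j\norm{\sigma_j}$. Define $x$ and $y$ as required. Put
\[
r_\kappa(w_j)=\norm{\sigma_j}+2\sum_{l\prec j}\norm{\sigma_l}\qquad\mbox{if $j$ is a step of colour $\kappa$,}
\]
and $r_\kappa=3A$ at all other worlds. Then $\norm{x}\leq r_\kappa\leq1-\norm{x}$ everywhere. So $\rho_\kappa=r_\kappa$, and no truncation occurs in $\rho_\kappa\oplus x_t$ or $\rho_\kappa\ominus x_t$.

Let $j$ be a step of colour $\kappa$, let $i=\iota(\kappa)$, and let $v\neq w_j$ be an $R_i$-successor of $w_{j-1}$. By (T2), either $v=w_l$ for a step $l\succ j$ of colour $\kappa$, or $r_\kappa(v)=3A$. In both cases
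\[
r_\kappa(v)-\norm{x(v)}\geq r_\kappa(w_j)+\norm{\sigma_j}.
\]
Hence $r_\kappa$, $r_\kappa+x_t$ and $r_\kappa-x_t$ all reach their minimum over the $R_i$-successors of $w_{j-1}$ at $w_j$. This gives $\delta_{\kappa,i}(w_{j-1})=0$. At the worlds that are not the origin of a step we have $y=0$, so $\delta=0$ there too.
\end{proof}

In the rest of this section, $\K$ is an arbitrary class with long tracks, and $k$ is chosen so that its $k$-tracks have unbounded length.

\begin{prop}\label{prop:incomplete}
A class with long tracks is not finitarily complete.
\end{prop}
\begin{proof}
Let $d=1$, let $e$ be the truncation of $\max(|2y_0-x_0|,|2y_1-x_1+x_0|)$, and let $\gamma=\neg(\delta\vee e)$. In a model of $\gamma$ we have $y(w)=F(x(w))$ for every $w$, where $F(a,b)=(a/2,(b-a)/2)$. By Lemma \ref{lem:transport} and continuity, $F$ maps the set $V\subseteq[0,1]^2$ into itself. Since $F^n(a,b)=2^{-n}(a,b-na)$, every point of $V$ has first coordinate $0$. Thus $\gamma\models_\K\neg x_0$.

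Now take a $k$-track of length $n$ in $\K$ and apply Lemma \ref{lem:transport} to $\sigma_j=2^{-j}a\,(1,n-j)$ for $0\leq j\leq n$, with $a>0$ small enough. The formula $e$ vanishes everywhere except at $w_n$, where its value is $2^{-n}a$. So $\err(\gamma)=2^{-n}a$ while $\err(\neg x_0)=a$. As $n$ is arbitrary, Lemma \ref{lem:err} shows that $\gamma\not\vdash_\K\neg x_0$.
\end{proof}

We describe register machines (see \cite{Minsky}) as follows. A \emph{configuration} is a vector $\nu\in\N^d$, whose last coordinate holds the state. A \emph{test} has the form $\nu_t\leq a$ or $\nu_t\geq a$ with $a\in\N$. An \emph{instruction} $(G,\Delta)$ consists of a finite set $G$ of tests and a vector $\Delta\in\Z^d$, and it leads from a configuration $\nu$ that passes the tests of $G$ to the configuration $\nu+\Delta$. A machine has a finite non empty set of instructions. It \emph{halts} if they lead from $0$ to a configuration that passes a distinguished non empty set $G_*$ of tests. The halting problem is $\Sigma^0_1$-complete.

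A configuration $\nu$ will be represented by the positive multiples of $(1,\nu)$. Accordingly, the \emph{excess} of the test $\nu_t\leq a$ is $x_t-ax_0$, and that of $\nu_t\geq a$ is $ax_0-x_t$.

\begin{prop}\label{prop:pi1}
If $\K$ has long tracks, then $\models_\K$ is $\Pi^0_1$-hard. If moreover $\K$ is pretransitive, then $\Log(\K)$ is $\Pi^0_1$-hard.
\end{prop}
\begin{proof}
Consider a machine. Let $e_*$ be the maximum of the excesses of $G_*$. For an instruction $(G,\Delta)$, let $e_{G,\Delta}$ be the maximum of the excesses of $G$ and of
\[
|y_0-2x_0|,\qquad |y_t-2(x_t+\Delta_tx_0)|\quad(1\leq t\leq d).
\]
The doubling of the scale is what will make errors harmless. Let $e$ be the truncation of the minimum of $e_*$ and of the $e_{G,\Delta}$, and put $\theta=\delta\vee e$. Let $b$ be the largest of the $\norm{\Delta}$, let $C=4b+6$, and define
\[
\phi=x_0\to C\cdot(x_1\vee\dots\vee x_d),\qquad
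\phi_m=x_0\to C\cdot(x_1\vee\dots\vee x_d\vee\lozenge^{\leq m}\theta).
\]
We prove that $\neg\theta\models_\K\phi$ if and only if the machine does not halt. We also prove that this is equivalent to $\phi_m\in\Log(\K)$ when $\K$ is $m$-pretransitive.

Suppose that the machine halts by the run $\nu_0,\dots,\nu_n$. Apply Lemma \ref{lem:transport} to a track of length $n$ and to $\sigma_j=2^ja\,(1,\nu_j)$, with $a>0$ small enough. Then $\theta$ vanishes everywhere, and both $\phi$ and $\phi_m$ have the value $1-a$ at $w_0$.

Suppose that the machine does not halt. Let $w_0$ be a world of any model, and let $\eta$ be greater than $x_1(w_0),\dots,x_d(w_0)$ and than all values of $\theta$ at the worlds reachable from $w_0$, including $w_0$. It suffices to prove that $x_0(w_0)\leq C\eta$. Assume the contrary, so that $\eta<1$. We construct a run $\nu_0=0,\nu_1,\dots$ and worlds $w_1,w_2,\dots$ reachable from $w_0$ such that the numbers
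\[
u_j=x_0(w_j),\qquad \varepsilon_j=\max_{1\leq t\leq d}|x_t(w_j)-\nu_{j,t}u_j|
\]
satisfy, for $j\geq1$,
\begin{equation}\label{eq:rec}
u_j\geq 2u_{j-1}-2\eta,\qquad \varepsilon_j\leq2\varepsilon_{j-1}+2(1+bj)\eta .
\end{equation}
Assume that this has been done up to $j$. We have $u_0>C\eta$ and $\varepsilon_0<\eta$. Dividing \eqref{eq:rec} by the powers of $2$ and summing, we obtain
\begin{equation}\label{eq:sum}
u_j>2^j(4b+4)\eta,\qquad \varepsilon_j\leq2^j(4b+3)\eta .
\end{equation}
In particular $u_j>\varepsilon_j+\eta$. If the excess of a test $\nu_t\leq a$ at $w_j$ is less than $\eta$, then $(\nu_{j,t}-a)u_j<\eta+\varepsilon_j<u_j$, so $\nu_j$ passes this test. The same holds for a test $\nu_t\geq a$. Since $e(w_j)<\eta$ and the machine does not halt, there is an instruction $(G,\Delta)$ with $e_{G,\Delta}(w_j)<\eta$, and it applies to $\nu_j$. Put $\nu_{j+1}=\nu_j+\Delta$.

We have $y_0(w_j)>2u_j-\eta>\eta$. So Lemma \ref{lem:transport} gives a successor $w_{j+1}$ of $w_j$ with $\norm{x(w_{j+1})-y(w_j)}<\eta$. Then $|u_{j+1}-2u_j|<2\eta$. Moreover, $x_t(w_{j+1})-\nu_{j+1,t}u_{j+1}$ is equal to
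\[
\bigl[x_t(w_{j+1})-2(x_t(w_j)+\Delta_tu_j)\bigr]+2\bigl[x_t(w_j)-\nu_{j,t}u_j\bigr]+\nu_{j+1,t}\bigl[2u_j-u_{j+1}\bigr].
\]
In absolute value, these three terms are at most $2\eta$, $2\varepsilon_j$ and $2b(j+1)\eta$. This proves \eqref{eq:rec} for $j+1$. So the construction never stops, and \eqref{eq:sum} contradicts $u_j\leq1$.
\end{proof}

\begin{prop}\label{prop:pi2}
If $\K$ has long tracks and is defined by a first-order sentence, then $\models_\K$ is $\Pi^0_2$-complete.
\end{prop}
\begin{proof}
Take frames of $\K$ with $k$-tracks of lengths $1,2,\dots$, and form their ultraproduct over a non principal ultrafilter. It belongs to $\K$ and contains an infinite $k$-track, whose order and colours are decided by the ultrafilter.

Call a machine \emph{total} if it has no infinite run from a configuration $(n,0,\dots,0)$ with $n\in\N$. This property is $\Pi^0_2$-complete. We may assume that the machine begins by moving its input to the second register, one unit at a time, using the tests $\nu_1\geq1$ and $\nu_1\leq0$. Then a run from a non negative real input that is not an integer gets stuck.

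For each instruction $(G,\Delta)$, take the maximum of the excesses of $G$, of $|2y_0-x_0|$ and of the $|2y_t-x_t-\Delta_tx_0|$. Let $e$ be the truncation of the least of these maxima. With a new variable $z$, we claim that the machine is total if and only if
\begin{equation}\label{eq:total}
\neg(\delta\vee e),\ \neg\bigl(z\wedge(x_2\vee\dots\vee x_d)\bigr)\ \models_\K\ \neg(z\wedge x_0).
\end{equation}
If $\nu_0,\nu_1,\dots$ is an infinite run from $(n,0,\dots,0)$, the vectors $\sigma_j=2^{-j}a\,(1,\nu_j)$ are summable, because $\nu_j$ grows at most linearly. For $a>0$ small enough, place them on the infinite track by Lemma \ref{lem:transport}, and let $z$ be $1$ at $w_0$ and $0$ elsewhere. This refutes \eqref{eq:total}.

Conversely, let the premises be true in a model, and let $z\wedge x_0$ be positive at $w$. By Lemma \ref{lem:transport} and the compactness of $V$, for every $\sigma\in V$ there is $\sigma'\in V$ with $e(\sigma,\sigma')=0$. Iterate this from $x(w)$ and divide each vector by its coordinate of index $0$. We get an infinite run from a configuration $(n,0,\dots,0)$, and $n$ must be an integer. This proves the claim.

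For the upper bound, we show that $\gamma\models_\K\phi$ if and only if for every $q\geq2$ there is $n\geq q$ such that
\begin{equation}\label{eq:approx}
\err(\gamma)\leq\tfrac1n \mbox{ implies } \err(\phi)\leq\tfrac1q \mbox{ in every $n^2+1$-valued model on a frame of $\K$.}
\end{equation}
If $\gamma\not\models_\K\phi$, rounding the values of a countermodel to $\lucas_{n^2}$ refutes \eqref{eq:approx} for all $n\geq q$, provided that $q$ is large. Conversely, suppose that \eqref{eq:approx} fails for some $q$ and all $n\geq q$. Form an ultraproduct of the counterexamples over a non principal ultrafilter, and give each variable the ultralimit of its values. Infima are attained in the factors, so by induction the value of every formula is the ultralimit of its values. This is a model of $\gamma$ on a frame of $\K$ with $\err(\phi)\geq1/q$.

By Lemma \ref{lem:threshold}, condition \eqref{eq:approx} expresses the validity of a first-order sentence that can be computed from the data. So it is $\Sigma^0_1$, and $\models_\K$ is $\Pi^0_2$.
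\end{proof}

\section{Completeness results}\label{sect:compl}

\subsection{The dichotomy}

\begin{thm}\label{thm:main}
Let $\K$ be a class of frames that is closed under subframes or has converses. Then $\K$ is finitarily complete if and only if it has short tracks. Moreover, the following holds.
\begin{enumerate}
\item Assume that $\K$ has short tracks. Then, for all $\Gamma$ and $\phi$, there is an integer $N$ such that $\Gamma\models_\K\phi$ if and only if every $N+1$-valued model of $\Gamma$ on a frame of $\K$ is a model of $\phi$. This integer can be computed with an oracle for $\Log_1(\K)$. The relation $\models_\K$ is \textsc{Turing} equivalent to $\Log_1(\K)$, and it is recursively enumerable if and only if $\Log_1(\K)$ is.
\item Assume that $\K$ has long tracks. Then $\models_\K$ is not recursively enumerable. Neither is $\Log(\K)$ if $\K$ is pretransitive. If $\K$ is defined by a first-order sentence, then $\models_\K$ is $\Pi^0_2$-complete.
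\end{enumerate}
\end{thm}
\begin{proof}
The case of long tracks is covered by Propositions \ref{prop:incomplete}, \ref{prop:pi1} and \ref{prop:pi2}. Assume that $\K$ has short tracks, and let $m\geq1$ bound the length of its $|I|$-tracks. By Lemma \ref{lem:basic}, the class is $m$-pretransitive.

Let $\gamma$ be the conjunction of $\Gamma$, let $\psi=\square^{\leq m}\gamma$, and let $\Sigma$ be the set of subformulas of $\psi$ and $\phi$. Choose $\ell$ and $N$ as in Proposition \ref{prop:vertex}. We show that the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\Gamma\vdash_\K\phi$;
\item[(b)] $\Gamma\models_\K\phi$;
\item[(c)] every $N+1$-valued model of $\Gamma$ on a frame of $\K$ is a model of $\phi$;
\item[(d)] in every $N+1$-valued model on a frame of $\K$, if $\psi(w)=1$ then $\phi(w)=1$;
\item[(e)] $\psi^N\to\phi$ belongs to $\Log(\K)$.
\end{itemize}
Clearly (a) implies (b), and (b) implies (c). If $\psi(w)=1$, the submodel generated by $w$ is a model of $\Gamma$, so (c) implies (d). Since $\psi^N$ is derivable from $\Gamma$, (e) implies (a).

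Suppose that (e) fails. Then $\phi+N(1-\psi)<1$ at some world of a model on a frame of $\K$. As the inequality is strict, we may assume that this model is finitely-valued. Proposition \ref{prop:vertex}, applied to $g=\phi-N\psi$, gives the same inequality at a world of an $N+1$-valued model on a frame of $\K$. At this world $\phi<1$ and $1-\psi<1/N$, so that $\psi=1$. Hence (d) fails.

By Lemma \ref{lem:nu}, suitable values of $m$ and $\ell$ can be found from any enumeration of $\Log_1(\K)$, and $N$ is computed from them. By Lemma \ref{lem:threshold}, condition (d) means that $\psi^{[N]}\to\phi^{[N]}$ belongs to $\Log_1(\K)$. Conversely, $\phi\in\Log_1(\K)$ if and only if $\phi$ is a consequence over $\K$ of the formulas $p\vee\neg p$, for the variables $p$ of $\phi$. The remaining assertions of (1) follow.
\end{proof}

\begin{prop}
Let $\K$ be defined by a universal first-order sentence. Either $\K$ is finitarily complete and $\models_\K$ is decidable, or $\K$ is not finitarily complete and $\models_\K$ is $\Pi^0_2$-complete.
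\end{prop}
\begin{proof}
The class is closed under subframes, and only decidability remains to be proved. A track of length $n$ is a track of a subframe with $n+1$ worlds. So, if $\K$ has short tracks, we find $m$ and $\ell$ by inspecting finite frames. By Lemma \ref{lem:select}, it then suffices to check condition (d) on the frames of $\K$ with at most $(s+1)^\ell$ worlds.
\end{proof}

The next result concerns the minimal extensions of \cite{HT06}. It requires no assumption on the class.

\begin{prop}
For every finitarily complete class $\K$ there is a finitarily complete class $\K'$ with $\Log(\K')\subsetneq\Log(\K)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:incomplete} and Lemma \ref{lem:basic}, the class $\K$ is $m$-pretransitive for some $m$. Let $\mathcal P$ be the class of subframes of a directed path of length $m+1$. It is finitarily complete by Theorem \ref{thm:main}. Put $\K'=\K\cup\mathcal P$. The formula $\square^{\leq m}p\to\square^{m+1}p$ is a tautology of $\K$ and not of $\K'$.

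If $\gamma\models_{\K'}\phi$, then $\gamma\vdash_\K\phi$ and $\gamma\vdash_{\mathcal P}\phi$. Applying Lemma \ref{lem:err} to generated submodels, we find $n$ such that $(\square^{\leq m+1}\gamma)^n\to\phi$ is a tautology of both classes. Hence $\gamma\vdash_{\K'}\phi$.
\end{proof}

\subsection{Some classes of frames}

In this subsection there is a single relation $R$. The \emph{depth} of a transitive frame is the supremum of the sizes of its finite strictly ascending chains.

\begin{prop}
\begin{enumerate}
\item A class of transitive frames that is closed under subframes is finitarily complete if and only if its depth is bounded. The tautologies of any class of transitive frames of unbounded depth are not recursively enumerable.
\item A class defined by some of the conditions of seriality, reflexivity, symmetry, transitivity and euclideanness is finitarily complete if and only if all its frames are euclidean.
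\item Let $\K$ be a class of graphs that omit some fixed complete bipartite graph as a subgraph, for instance a class of planar graphs. Then $\K$ is finitarily complete if and only if its paths have bounded length.
\item There is a finitarily complete class whose Boolean logic is not locally tabular.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Strictly ascending chains are $2$-tracks by Lemma \ref{lem:basic}. If the depth is at most $D$, a track meets at most $D$ clusters and never returns to one that it has left. By (T2), two steps inside the same cluster have different colours. So a $k$-track has length less than $D(k+1)$.

(2) In a euclidean frame, all worlds of a track but the first lie in one cluster, so a $k$-track has length at most $k+1$. Theorem \ref{thm:main} applies if seriality is left out, and seriality amounts to the additional premise $\lozenge1$. If the conditions do not imply euclideanness, they omit symmetry or transitivity. The class then contains the finite reflexive linear orders or the finite reflexive symmetric paths, and Lemma \ref{lem:basic} gives long tracks.

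(3) The class has converses, and a track is a path. By a theorem of \textsc{Galvin}, \textsc{Rival} and \textsc{Sands} \cite{GRS}, for all $n$ and $t$, a graph with a sufficiently long path contains $K_{t,t}$ as a subgraph or has an induced path of length $n$. An induced path is a $1$-track by Lemma \ref{lem:basic}.

(4) Consider the symmetric frame on $\N$ in which $j$ and $l$ are related when $|j-l|\geq2$. A world is unrelated to at most three worlds, so a track has at most four steps of each colour. On the other hand, $\neg\lozenge\{j\}=\{j-1,j,j+1\}\cap\N$, so the set $\{0\}$ generates an infinite modal algebra.
\end{proof}

\subsection{Two limitations}

The positive half of Theorem \ref{thm:main} really needs an assumption on the class.

\begin{prop}\label{prop:fence}
There is a class of transitive frames of depth at most $3$, hence with short tracks, that is not finitarily complete.
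\end{prop}
\begin{proof}
For $n\geq1$, consider the frame with worlds $o,a_1,\dots,a_n,b_0,\dots,b_n$, in which $o$ sees all the other worlds, $a_j$ sees $b_{j-1}$ and $b_j$, and the $b_j$ see nothing. Let $\K$ consist of the generated subframes of these frames, and put
\[
\gamma=\bigl(\square\square0\to(\lozenge p\to2\cdot\square p)\bigr)\wedge\bigl(\square\square0\vee\neg\square\square p\bigr),\qquad \phi=\square\square\neg p .
\]
The first conjunct says that each of $p(b_{j-1})$ and $p(b_j)$ is at most twice the other. At $o$, the second says that some $p(b_j)$ is $0$, and $\phi$ says that all of them are. At the other worlds, the second conjunct and $\phi$ are always true. So $\gamma\models_\K\phi$. For $p(b_j)=2^{-j}$ we get $\err(\gamma)=2^{-n}$ and $\err(\phi)=1$, and we conclude by Lemma \ref{lem:err}.
\end{proof}

Theorem \ref{thm:main} transfers recursive axiomatizability from the Boolean logic. Finite axiomatizability does not transfer, and the obstruction is topological.

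\begin{prop}
There is a class $\K$ with converses and short tracks such that $\Log_1(\K)$ is finitely axiomatizable, while $\Log(\K)$ is not generated by formulas in finitely many variables under substitution, modus ponens, necessitation and $\Inf$.
\end{prop}
\begin{proof}
Let $\K$ consist of the frames $\struc{W,R_1,R_2}$ in which $R_1$ is an equivalence relation, $R_2\subseteq R_1$ is the graph of an involution $\tau$, and every $R_1$-class contains a fixed point of $\tau$. A track lies in one $R_1$-class. It has at most one $R_1$-step of each colour and no two consecutive $R_2$-steps. So $\K$ has short tracks.

Consider the Boolean normal logic given by the axioms of $\mathbf{S5}$ for $\square_1$ and by
\[
\square_2p\leftrightarrow\lozenge_2p,\qquad p\leftrightarrow\square_2\square_2p,\qquad\square_1p\to\square_2p,\qquad\lozenge_1(p\leftrightarrow\square_2p).
\]
It is sound for $\K$. A formula $\phi$ that is not a theorem fails in some $R_1$-class of the canonical model, on which $R_2$ is the graph of an involution $\tau$. Identify two worlds $u$ and $v$ of this class if $u$ agrees with $v$, and $\tau u$ with $\tau v$, on all subformulas of $\phi$. The quotient is a finite $p$-morphic image that refutes $\phi$, and the inverse image of each of its subsets is defined by a formula. If $\tau$ had no fixed point in the quotient, a set containing one point of each orbit would refute an instance of the last axiom. So the quotient belongs to $\K$, and the axioms are complete.

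Now equip the sphere $S^n\subseteq\R^{n+1}$ with the universal relation and the antipodal map. Let $\Lambda_n$ be the set of formulas that are true in all models on this frame in which the variables are continuous functions. In such a model every formula is continuous, so $\Lambda_n$ is closed under substitution and under the three rules.

By the \textsc{Borsuk--Ulam} theorem, any $n$ continuous real functions on $S^n$ take the same values at some two antipodal points (see \cite{Mat}). Identifying these two points gives a $p$-morphic image in $\K$ to which these functions descend. Hence $\Lambda_n$ contains every tautology of $\K$ with at most $n$ variables. But it does not contain the tautology
\[
\lozenge_1\bigwedge_{t=0}^{n}(p_t\leftrightarrow\square_2p_t),
\]
whose value is at most $1-1/\sqrt{n+1}$ when $p_t(\xi)=(1+\xi_t)/2$ for $\xi\in S^n$.
\end{proof}

\section{Conclusions}

Several questions remain open.
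\begin{itemize}
\item The remaining classes. Short tracks are necessary for the finitary completeness of any class, but Proposition \ref{prop:fence} shows that they are not always sufficient. We have no criterion for the classes that are not closed under subframes and do not have converses.
\item Tautologies. For classes that are not pretransitive, our negative results concern deductions from premises only. The class of all frames has long tracks and decidable tautologies, so a criterion for the recursive enumerability of $\Log(\K)$ must be of a different kind.
\item Effectiveness. Can one decide from a universal sentence whether its frames have short tracks? The integer $N$ of Proposition \ref{prop:vertex} is very large, and its true order of growth is unknown to us.
\item Other semantics. It would be natural to look for a notion of track adapted to polyadic modalities or to many-valued accessibility relations.
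\end{itemize}

\end{document}
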